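\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\numberwithin{equation}{section}

\title[Jensen's formula and Schatten embeddings]{Jensen's Formula and the Isometric Embeddability of $\ell_q^2$ into Schatten Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
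\subjclass[2020]{46B04, 47B10, 46L51}

\begin{document}

\begin{abstract}
Xu, Zhang, and Liu recently proved that $\ell_q^2(\C)$ has no isometric copy in $\Sp_p$ when $0<p\le2<q\le\infty$, and that it has one in $\Sp_p^n$, for $n\ge2$ and $p<\infty$, only when $q=p$ or $q=2$. We give short proofs of both theorems from a single lemma. The function $s^p-cs^2$ is increasing and convex in $\log s$ on a suitable interval, so Jensen's formula for the minors of $A+zB$ bounds the circular growth of the Schatten $p$ quasi-norm from below by that of the Hilbert--Schmidt norm. The latter growth is known exactly. No trace Hessian formula, regularization, or Smith form is needed.
\end{abstract}

\maketitle

\section{Introduction and principal result}

The way a norm grows around small complex circles is preserved by complex-linear isometries. In $\ell_q^2$ with $q>2$, this growth is smaller than quadratic at a coordinate vector. In a Hilbert space it is always quadratic, because the cross term has mean zero. The purpose of this note is to carry the Hilbert-space computation over to Schatten classes by a scalar convexity argument.

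Let $s_1(X)\ge s_2(X)\ge\cdots$ be the singular values of a compact operator $X$ on a complex Hilbert space $\HH$, continued by zeros if the rank is finite. For $0<p<\infty$, the class $\Sp_p(\HH)$ consists of those $X$ for which
\[
 \norm{X}_p^p=\sum_{j\ge1}s_j(X)^p<\infty.
\]
The class $\Sp_\infty(\HH)$ consists of all compact operators, with the norm $\norm{\cdot}_\op$, and $\Sp_p^n=\Sp_p(\C^n)$. Scalars are complex throughout, and \emph{embedding} means complex-linear isometric embedding. We denote circular means by
\[
 \E_t f=\frac1{2\pi}\int_0^{2\pi}f(te^{i\theta})\,d\theta .
\]

Many pairs of exponents were excluded by Chattopadhyay, Hong, Pal, Pradhan, and Ray \cite{CHPPR} and, for $p<1$, by Chattopadhyay, Hong, Pradhan, and Ray \cite{CHPR}. Their tools include Rellich's theorem and multiple operator integrals. Chattopadhyay, Pradhan, and Skripka listed the cases left open in \cite[Problem~3.1]{CPS}. Several of these were settled by Xu, Zhang, and Liu \cite{XZL}, whose principal result is the following.

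\begin{theorem}[{\cite[Theorem~1.1]{XZL}}]\label{thm:main}
If $0<p\le2<q\le\infty$ and $\KK$ is any complex Hilbert space, then $\ell_q^2$ does not embed into $\Sp_p(\KK)$. Hence $\Sp_q(\HH)$ does not embed into $\Sp_p(\KK)$ when $\dim\HH\ge2$. In particular, $\Sp_q^m$ does not embed into $\Sp_p^n$ when $m\ge2$.
\end{theorem}

The geometric setting is the complex uniform convexity of Davis, Garling, and Tomczak-Jaegermann \cite{DGT}, which contains Haagerup's inequality for the trace class. Blower and Ransford \cite{BR} treated $1\le p\le2$ by computing Riesz measures. A theorem of Q.~Xu on Hardy spaces with values in noncommutative $L_p$, stated in \cite[Section~2]{PR}, covers all $0<p\le2$. Applied to $z\mapsto A+tzB$, it already implies Theorem~\ref{thm:main}, but it is a stronger result that contains the whole difficulty. We use none of these results.

For matrix targets, Xu, Zhang, and Liu also found all admissible exponents.

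\begin{theorem}[{\cite[Theorem~1.2]{XZL}}]\label{thm:finite}
For $n\ge2$, $0<p<\infty$, and $0<q\le\infty$, the space $\ell_q^2$ embeds into $\Sp_p^n$ exactly when $q\in\{p,2\}$. Hence $\Sp_q^m$ does not embed into $\Sp_p^n$ when $m\ge2$ and $q\notin\{p,2\}$.
\end{theorem}

Theorem~\ref{thm:main} is deduced in \cite{XZL} from the inequality
\begin{equation}\label{eq:circle}
 \E_t\norm{A+zB}_p^p-\norm{A}_p^p
 \ge\frac{p^2}{4}\bigl(\norm{A}_\op+t\norm{B}_\op\bigr)^{p-2}\,t^2\norm{B}_2^2,
 \qquad 0<p\le2.
\end{equation}
The proof there computes the complex Hessian of $\Tr(X^*X+\varepsilon I)^{p/2}$ by divided differences, removes $\varepsilon$, and approximates operators by matrices. The proof of Theorem~\ref{thm:finite} requires a second Hessian computation, the local Smith form, and an iterated analytic block reduction in two real variables.

Our observation is that \eqref{eq:circle} is just the sub-mean inequality for
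\[
 \sum_j\bigl(s_j(A+zB)^p-c\,s_j(A+zB)^2\bigr),
\]
with $c$ chosen so that the summand is increasing and convex as a function of $\log s_j$. This gives \eqref{eq:circle}, with the same constant, directly in every dimension. Restricted to the first $\rank A$ singular values, the same inequality works for all $p>0$. It then reduces Theorem~\ref{thm:finite} to an expansion along one real line.

\medskip\noindent\emph{Scope and attribution.}
Both theorems and inequality \eqref{eq:circle} belong to \cite{XZL}; only the proofs are offered as new. The subharmonicity of $\log(s_1\cdots s_k)$ along analytic families is due to White and Aupetit; see \cite{Aupetit,RV}. The passage from such products to convex functions of $\log s_j$ goes back to Weyl \cite{Weyl}, and a related correspondence between convexity and invariant plurisubharmonicity appears in \cite{AL}. We prove the little that we need of these facts. In Section~\ref{sec:expansion}, comparing Rellich expansions with the binomial series is an idea of \cite{CHPPR,CHPR}. Cancelling odd terms by averaging and then testing the signs of the coefficients up to order two is an idea of \cite{XZL}.

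\section{A comparison of trace powers}\label{sec:lemma}

For compact operators $A$ and $B$, we abbreviate
\[
 s_j(z)=s_j(A+zB),\qquad a_j=s_j(A).
\]
By the min--max principle, each $s_j(z)$ is continuous in $z$, and multiplication by contractions does not increase singular values. We also use Jensen's formula in the following form: if $D$ is a polynomial with $D(0)\ne0$, then $\log|D|$ is integrable on $|z|=t$ and $\E_t\log|D|\ge\log|D(0)|$.

\begin{lemma}\label{lem:compare}
Let $p,t>0$ and $N\ge1$. Let $J\subset[0,\infty)$ be an interval containing $s_j(z)$ whenever $j\le N$ and $|z|\le t$. Suppose that
\begin{equation}\label{eq:c}
 0<c\le\min\{p/2,\,p^2/4\}\,s^{p-2}\qquad\text{for all }s\in J\setminus\{0\}.
\end{equation}
Then
\begin{equation}\label{eq:compare}
 \E_t\sum_{j\le N}\bigl(s_j(z)^p-a_j^p\bigr)\ge c\,\E_t\sum_{j\le N}\bigl(s_j(z)^2-a_j^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
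Put $\varphi(s)=s^p-cs^2$ and $w(s)=s\varphi'(s)=ps^p-2cs^2$. We must show that the mean of $\sum_{j\le N}(\varphi(s_j(z))-\varphi(a_j))$ is nonnegative. By \eqref{eq:c}, both $w(s)$ and $w'(s)=p^2s^{p-1}-4cs$ are nonnegative on $J\setminus\{0\}$. In particular, $\varphi$ is nondecreasing on $J$. Terms with $a_j=0$ are therefore nonnegative and can be discarded, so we assume $a_N>0$.

Choose orthonormal systems $(e_j)_{j\le N}$ and $(f_j)_{j\le N}$ with $Ae_j=a_jf_j$. For $k\le N$, the polynomial
\[
 D_k(z)=\det\bigl(\langle(A+zB)e_j,f_i\rangle\bigr)_{i,j\le k}
\]
has $D_k(0)=a_1\cdots a_k$. It is the determinant of a compression of $A+zB$, so $|D_k(z)|\le s_1(z)\cdots s_k(z)$. Thus
\[
 L_k(z):=\sum_{j\le k}\log\frac{s_j(z)}{a_j}\ge\log\frac{|D_k(z)|}{|D_k(0)|}.
\]
The function $L_k$ is bounded above on $|z|=t$. By Jensen's formula, it is integrable there and $\E_tL_k\ge0$.

Since $w$ is nondecreasing, all positive $a,s\in J$ satisfy
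\[
 \varphi(s)-\varphi(a)=\int_a^s w(u)\,\frac{du}{u}\ge w(a)\log\frac sa .
\]
Set $w_j=w(a_j)$ for $j\le N$ and $w_{N+1}=0$, so that $w_1\ge\cdots\ge w_{N+1}$. On the circle, apart from the finitely many zeros of $D_N$, summation by parts gives
\[
 \sum_{j\le N}\bigl(\varphi(s_j(z))-\varphi(a_j)\bigr)
 \ge\sum_{j\le N}w_j\log\frac{s_j(z)}{a_j}
 =\sum_{k\le N}(w_k-w_{k+1})L_k(z).
\]
The last sum has nonnegative mean.
\end{proof}

\section{Circular means and the obstruction for \texorpdfstring{$q>2$}{q>2}}\label{sec:circles}

For Hilbert--Schmidt operators $X$ and $Y$, expanding the square gives
\begin{equation}\label{eq:hilbert}
 \E_t\norm{X+zY}_2^2=\norm{X}_2^2+t^2\norm{Y}_2^2.
\end{equation}
Lemma~\ref{lem:compare} transfers this growth to smaller exponents.

\begin{proposition}\label{prop:circle}
Inequality \eqref{eq:circle} holds for $0<p\le2$, $t>0$, and all $A,B\in\Sp_p(\KK)$ with $B\ne0$.
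\end{proposition}

\begin{proof}
Let $R=\norm{A}_\op+t\norm{B}_\op$. Because $p\le2$, the operators $A$ and $B$ are Hilbert--Schmidt, and the hypotheses of Lemma~\ref{lem:compare} hold for every $N$ with $J=[0,R]$ and $c=(p^2/4)R^{p-2}$. Let $N\to\infty$ in \eqref{eq:compare}. Monotone convergence for the sums of $s_j(z)^p$ and of $s_j(z)^2$, followed by \eqref{eq:hilbert}, yields
\[
 \E_t\norm{A+zB}_p^p-\norm{A}_p^p
 \ge c\bigl(\E_t\norm{A+zB}_2^2-\norm{A}_2^2\bigr)=ct^2\norm{B}_2^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ and $B$ be the images of the two coordinate vectors under an embedding of $\ell_q^2$. Then $\norm{A}_p=\norm{B}_p=1$ and
\begin{equation}\label{eq:isometry}
 \norm{A+zB}_p^p=\Phi(|z|),\qquad
 \Phi(t)=\begin{cases}(1+t^q)^{p/q},&q<\infty,\\ \max\{1,t\}^p,&q=\infty.\end{cases}
\end{equation}
Both operator norms are at most one, so \eqref{eq:circle} gives
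\[
 \Phi(t)-1\ge p^22^{p-4}\norm{B}_2^2\,t^2,\qquad 0<t\le1.
\]
For $q>2$, the left side is $o(t^2)$ as $t\downarrow0$. This forces $B=0$, a contradiction. The remaining assertions follow because two orthogonal rank-one projections span a copy of $\ell_q^2$ in $\Sp_q(\HH)$.
\end{proof}

\section{Symmetric expansions at a rank drop}\label{sec:expansion}

For matrices, we treat separately the singular values that are positive at $z=0$ and those that vanish there. Lemma~\ref{lem:compare} controls the first group. For the second we use Rellich's theorem \cite[Chapter~II, Theorem~6.1]{Kato}: \emph{if a Hermitian matrix depends polynomially on a real parameter $t$, then near $t=0$ its eigenvalues, with multiplicity, can be listed as real-analytic functions of $t$.}

\begin{proposition}\label{prop:expansion}
Let $p>0$, and let $A,B$ be $n\times n$ matrices with $BA^*\ne0$. After replacing $B$ by $iB$ if necessary, we have
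\begin{equation}\label{eq:expansion}
 \frac{\norm{A+tB}_p^p+\norm{A-tB}_p^p}{2}
 =\norm{A}_p^p+bt^2+\sum_{\nu}c_\nu t^{k_\nu p}+o(t^2)\qquad(t\downarrow0),
\end{equation}
where $b>0$, the sum is finite and possibly empty, $c_\nu>0$, and the $k_\nu$ are positive integers.
\end{proposition}

\begin{proof}
Put $h=\rank A$, $H(z)=(A+zB)^*(A+zB)$, and $v(z)=\sum_{j\le h}s_j(z)^p$. For small $|z|$, the first $h$ singular values lie in $J=[a_h/2,2a_1]$ and the others lie below $a_h/4$. If $\Gamma$ is the circle with diameter $[a_h^2/9,9a_1^2]$, then
\[
 v(z)=\frac1{2\pi i}\oint_\Gamma\zeta^{p/2}\Tr\bigl(\zeta I-H(z)\bigr)^{-1}\,d\zeta .
\]
So $v$ is a smooth function of $z=x+iy$ near zero.

Let $P$ be the orthogonal projection onto the range of $A^*$. It has rank $h$, with $AP=A$ and $BP\ne0$. Hence $\sum_{j\le h}s_j(z)^2\ge\norm{(A+zB)P}_2^2=\norm{A+zBP}_2^2$. Since $J$ is compact and does not contain zero, some $c>0$ satisfies \eqref{eq:c}. Lemma~\ref{lem:compare} with $N=h$ and identity \eqref{eq:hilbert} give
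\[
 \E_tv-v(0)\ge ct^2\norm{BP}_2^2
\]
for small $t$. By Taylor's formula, the left side is $\frac14(v_{xx}(0)+v_{yy}(0))t^2+o(t^2)$. One of these two derivatives is therefore positive. Replacing $B$ by $iB$ interchanges them, so we may assume $b:=\frac12v_{xx}(0)>0$. Then
\begin{equation}\label{eq:head}
 \tfrac12\bigl(v(t)+v(-t)\bigr)=\norm{A}_p^p+bt^2+o(t^2).
\end{equation}

Now apply Rellich's theorem to $H(t)$, with $t$ real. For small $|t|$, the numbers $s_j(t)^2$ with $j>h$ are the values of the $n-h$ analytic branches that vanish at zero. Such a branch $\lambda$ is nonnegative. Unless it vanishes identically, it has the form $\lambda(t)=t^{2k}u(t)$ with an integer $k\ge1$, an analytic function $u$, and $u(0)>0$. Thus, for small $t>0$,
\[
 \tfrac12\bigl(\lambda(t)^{p/2}+\lambda(-t)^{p/2}\bigr)
 =t^{kp}\bigl(u(0)^{p/2}+O(t^2)\bigr)=u(0)^{p/2}t^{kp}+o(t^2).
\]
Adding these contributions to \eqref{eq:head} proves \eqref{eq:expansion}.
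\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The diagonal of $\Sp_p^n$ is a copy of $\ell_p^n$ and its first row is a copy of $\ell_2^n$. So the exponents $q=p$ and $q=2$ occur.

Conversely, let $n\times n$ matrices $A,B$ satisfy \eqref{eq:isometry}, with $\norm{A}_p=\norm{B}_p=1$. If $BA^*=0$ and $B^*A=0$, then $A$ and $B$ have orthogonal initial spaces and orthogonal ranges. In that case $\Phi(1)=\norm{A+B}_p^p=2$, which means $q=p$.

Otherwise we may assume $BA^*\ne0$, because \eqref{eq:isometry} also holds for the pair $(A^*,B^*)$. It is also unchanged when $B$ is replaced by $iB$. Proposition~\ref{prop:expansion} therefore gives
\begin{equation}\label{eq:final}
 \Phi(t)=1+bt^2+\sum_\nu c_\nu t^{k_\nu p}+o(t^2),\qquad b,c_\nu>0,\quad k_\nu\ge1.
\end{equation}
On the other hand, for $0<t<1$ we have $\Phi(t)=1$ if $q=\infty$, and
\[
 \Phi(t)=1+\frac pq\,t^q+\frac{p(p-q)}{2q^2}\,t^{2q}+\cdots
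\]
if $q<\infty$, the exponents being the multiples of $q$. A finite combination of distinct powers $t^\alpha$ with $\alpha\le2$ is $o(t^2)$ only if all its coefficients vanish. So the two expansions agree through order two.

The coefficient of $t^2$ in \eqref{eq:final} is positive. Hence $q$ is finite and $2$ is an integer multiple of $q$, that is, either $q=2$ or $2q\le2$. In the second case, the term $t^q$ must be one of the $t^{k_\nu p}$, so $q\ge p$. The coefficient of $t^{2q}$ must be nonnegative, so $p\ge q$. Thus $q\in\{p,2\}$. The assertion for $\Sp_q^m$ follows by restriction to diagonal matrices.
\end{proof}

\section{Consequences for Problem 3.1 in \texorpdfstring{\cite{CPS}}{[CPS]}}

The two theorems recover the answers obtained in \cite{XZL} to parts (ii), (iii), and (iv) of the problem, numbered as in version~2 of \cite{CPS}.

\begin{corollary}
For $m\ge2$ and $n<\infty$, the space $\Sp_q^m$ does not embed into $\Sp_p^n$ in any of the following cases:
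\begin{enumerate}
\item $q=3$ and $p=1$;
\item $q\in\{1,\infty\}$ and $0<p<1$, including $p=1/k$ for integers $k\ge2$;
\item $2<q<\infty$ and $0<p<1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case $q\notin\{p,2\}$, so Theorem~\ref{thm:finite} applies.
\end{proof}

Theorem~\ref{thm:main} likewise covers the range $0<p\le2<q\le\infty$ for infinite-dimensional targets. We make no claim about the other parts of the problem or about real-linear isometries.

\end{document}
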